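\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Zp{\mathbb{Z}_p^\wedge}
\def\VS{\mathbf{Vec}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
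\def\cR{\mathcal{R}}
\def\fM{\mathfrak{M}}

\title{Universality of homotopy representations of the unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of complex vector bundles over $BU(n)$ with a given character, that is, the set of homotopy classes of maps $BU(n)\to BU(d)$ which induce a given homomorphism in rational cohomology. We prove that for every finite complex $X$ and every large $n$ there is a character $\chi$ such that the bundles with character $r\chi$ are in bijection with $[X,BU(r)_2^\wedge]$, for all $r$ and compatibly with Whitney sums. More generally, every finite system of direct sum equations between vector bundles is $p$-adically equivalent to the problem of realizing a single character of a unitary group. In particular, the $2$-primary homotopy groups of odd spheres occur as such sets of bundles, and $[BU(n),BU(d)]$ is uncountable if $n\geq 6$ and $d$ is large. The main tool is a highest weight theorem for homotopy representations.
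\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. By Notbohm \cite{N}, every complex vector bundle over $BT$ comes from a representation of $T$, unique up to isomorphism. This permits the following definition.

\begin{df}
A \emph{homotopy representation} of $G$ is a map $BG\to BU(d)$, or equivalently a complex vector bundle over $BG$. Its \emph{character} is the element of $R(G)\cong R(T)^W$ given by its restriction to $BT$. We write $\Vect(BG,\chi)$ for the set of isomorphism classes of bundles with character $\chi$, and call $\chi$ a \emph{homotopy character} if this set is non-empty.
\end{df}

The character carries the same information as the induced homomorphism in rational cohomology. Thus the problem of describing $[BG,BU(d)]$, which goes back to Sullivan \cite{Su} and Adams \& Mahmud \cite{AM}, has two parts: to decide when $\Vect(BG,\chi)$ is non-empty, and to enumerate its elements. Call $\chi\in R(G)$ a \emph{$p$-character} if its restriction to every $p$-toral subgroup is the character of a representation, and a \emph{$\cP$-character} if this holds for all primes $p$. Every homotopy character is a $\cP$-character.

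Several results suggest that the problem might have an answer in terms of representation theory. Jackowski, McClure \& Oliver \cite{JMO} proved that self-maps of $BG$, for $G$ simple, are determined by their restrictions to $BT$. Jackowski \& Oliver \cite{JO} expressed the Grothendieck group of bundles over $BG$ in terms of representation rings, and Jackson \cite{Ja} obtained existence and uniqueness theorems for finite groups of small rank. Lubawski \& Ziemia\'nski \cite{LZ} proved that a $\cP$-character of $U(n)$ is a homotopy character as soon as its sum with the character of an unstable Adams operation is one. In the other direction, \cite{JMOrev} contains an example of non-homotopic maps $B(SO(3)\times SO(3))\to BSO(25)$ which agree on the maximal torus.

We show that, already for the unitary groups, the problem contains the $2$-adic classification of vector bundles over all finite complexes. A family of maps $\Phi_r$, $r\geq 1$, will be called \emph{additive} if $\Phi_{r+s}(\xi\oplus\xi')=\Phi_r(\xi)\oplus\Phi_s(\xi')$.

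\begin{thm}\label{t:Complex}
Let $X$ be a finite CW-complex. For every sufficiently large $n$ there exist a homotopy character $\chi$ of $U(n)$ and additive bijections
\[
\Vect(BU(n),r\chi)\cong [X,BU(r)_2^\wedge],\qquad r\geq 1.
\]
\end{thm}

If the reduced homology groups of $X$ are finite $2$-groups, the right-hand side is just the set of bundles of rank $r$ over $X$. Homotopy representations also occur in $2$-adic families, and they do so in small rank.

\begin{thm}\label{t:Continuum}
Let $n\geq 6$. For every sufficiently large $d$ there are continuum many pairwise non-homotopic maps $BU(n)\to BU(d)$ having the same character.
\end{thm}

These maps agree on all $p$-toral subgroups, and they induce the same homomorphisms in integral cohomology and in $K$-theory. The next theorem gives a classical special case of each of the two parts of the problem.

\begin{thm}\label{t:Spheres}
Let $j,m,s\geq 1$ and $k\geq 2$. For every sufficiently large $n$ there exist $\cP$-characters $\chi_1,\chi_2$ of $U(n)$ such that:
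\begin{enumerate}
\item $\Vect(BU(n),\chi_1)$ is in bijection with $\pi_m(S^{2k-1})\otimes\Z_2^\wedge$;
\item $\chi_2$ is a homotopy character if and only if the sum of $j$ copies of the complexified Hopf bundle over $\mathbb{RP}^{2m}$ is stably equivalent to a complex bundle of rank $s$.
\end{enumerate}
\end{thm}

\subsection*{The universality theorem}

Behind these statements is a general result about finite systems of direct sum equations.

\begin{df}
A \emph{sum diagram} $(S,c)$ on a finite non-empty poset $\cI$ consists of a functor $i\mapsto S_i$ from $\cI$ to finite sets and partially defined maps, and a \emph{rank function} $c:\coprod_i S_i\to\Z_{\geq 0}$. We require that $c(t)=\sum_{s\in S_i,\,s\mapsto t}c(s)$ whenever $i\leq j$ and $t\in S_j$. The \emph{space of $p$-adic solutions} of $(S,c)$ is
\[
\fM_p(S,c)=\holim_{i\in\cI}\prod_{s\in S_i}BU(c(s))_p^\wedge,
\]
where the structure maps are induced by $(V_s)_s\mapsto(\bigoplus_{s\mapsto t}V_s)_t$.
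\end{df}

Let $\fM_p(G,\chi)$ denote the space of maps $BG\to BU(\chi(1))_p^\wedge$ whose restriction to $BT$ is homotopic to the map induced by a representation with character $\chi|_T$.

\begin{thm}\label{t:Main}
Let $(S,c)$ be a sum diagram on $\cI$, let $p$ be a prime and let $n\geq p|\cI|$.
\begin{enumerate}
\item There exist a $p$-character $\chi$ of $U(n)$ and additive bijections $\pi_0\fM_p(U(n),r\chi)\cong\pi_0\fM_p(S,rc)$, $r\geq1$.
\item There exist a $\cP$-character $\chi'$ of $U(n)$ and additive surjections
\[
\Vect(BU(n),r\chi')\to\pi_0\fM_p(S,rc),\qquad r\geq 1,
\]
which are bijections if $p=2$. In particular, $r\chi'$ is a homotopy character if and only if $(S,rc)$ has a $p$-adic solution.
\end{enumerate}
\end{thm}

For odd $p$ we do not claim injectivity in (2), since at the primes smaller than $p$ we prove only existence.

\subsection*{Highest weight spaces}

Every representation of a Levi subgroup, twisted by a sufficiently dominant character, is a highest weight space of a representation of the whole group. We prove a homotopy version of this fact, in which the extension is moreover unique.

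\begin{thm}\label{t:Levi}
Let $L=U(n_1)\times\dots\times U(n_N)\subseteq U(n)$, where $n=\sum n_j$. Let $Z$ be the center of $L$ and let $\phi\in R(L/Z)\subseteq R(L)$. There exists $\chi\in R(U(n))$ with the following property. For every prime $p$ such that $\phi$ is a $p$-character, $\chi$ is a $p$-character and there are additive bijections
\[
\pi_0\fM_p(U(n),r\chi)\cong\pi_0\fM_p(L,r\phi),\qquad r\geq 1.
\]
If $N\geq 2$, then $\chi$ can be chosen to have any sufficiently large dimension.
\end{thm}

The proofs rest on the decomposition of $BG$ from \cite{JMO} and on the obstruction theory of Wojtkowiak \cite{W}, in the relative form introduced in \cite{LZ}. Products of small groups as a source of non-zero higher limits appear in the example of \cite{JMOrev} quoted above. The form of Theorem \ref{t:Main} is suggested by the universality theorems of algebraic geometry, cf.\ \cite{V}.

\section{Preliminaries}

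Completion is understood in the sense of \cite{BK}, and diagrams of spaces are homotopy coherent. For a functor $M$ from $\cC$ to abelian groups, $H^i(\cC;M)$ is its $i$-th higher limit. Functors on orbit categories are contravariant, and all others are covariant. If a diagram on a poset has one-point values outside a downward closed subset, then restricting to that subset does not change its homotopy limit. The same holds for higher limits of a functor which vanishes outside such a subset.

\subsection*{Dwyer-Zabrodsky-Notbohm theorem}

For a $p$-toral group $P$ let $P_\infty$ be its discrete approximation. This is a dense subgroup which is a union of finite $p$-groups.

\begin{thm}[\cite{DZ}, \cite{N}, {\cite[1.1]{JMOrev}}]\label{t:DZN}
The set $[BP,BU(d)_p^\wedge]$ is in natural bijection with the set of isomorphism classes of $d$-dimensional unitary representations of $P_\infty$. For every homomorphism $\alpha:P\to U(d)$ the natural map $BC_{U(d)}(\alpha(P))_p^\wedge\to\map(BP,BU(d)_p^\wedge)_{B\alpha}$ is an equivalence.
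\end{thm}

Let $f\in\fM_p(G,\chi)$ and let $P\subseteq G$ be $p$-toral. The representation of $P_\infty$ given by $f|_{BP}$ has character $\chi|_{P_\infty}$, because every finite cyclic subgroup is conjugate into $T$. By density, $\chi|_P$ is the character of a representation $\chi_P$, and $f|_{BP}\simeq B\chi_P$. In particular, $\chi$ is a $p$-character.

\begin{prp}[cf.\ {\cite[1.2]{JMOrev}}]\label{p:Arith}
Completion induces a bijection $\Vect(BG,\chi)\cong\prod_p\pi_0\fM_p(G,\chi)$.
\end{prp}
\begin{proof}
Apply $\map(BG,-)$ to the arithmetic square of $BU(d)$. Since $H^*(BG;\mathbb Q)$ is even and embeds in $H^*(BT;\mathbb Q)$, the components of the two rational mapping spaces are simply connected and are detected on $BT$.
\end{proof}

\subsection*{Subgroup homotopy decomposition}

A $p$-toral subgroup $P\subseteq G$ is \emph{$p$-stubborn} if $N_G(P)/P$ is finite and its largest normal $p$-subgroup is trivial. Let $\cR_p(G)$ be the category of orbits $G/P$ with $P$ $p$-stubborn. It has a finite skeleton, by which we replace it, and $\cR_p(G\times G')\simeq\cR_p(G)\times\cR_p(G')$ \cite[1.6]{JMO}. Maximal $p$-toral subgroups are $p$-stubborn. If $p\nmid|W|$, the only $p$-stubborn subgroups are the maximal tori. Put
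\[
E=\hocolim_{G/P\in\cR_p(G)}G/P.
\]

\begin{prp}\label{p:Acyclic}
For every $p$-toral subgroup $Q\subseteq G$ the space $E^Q$ is $\Z_{(p)}$-acyclic.
\end{prp}
\begin{proof}
By \cite[2.14]{JMO} there is a finite-dimensional $\F_p$-acyclic $G$-complex $Y$ with $p$-stubborn isotropy groups. By Smith theory, the fixed point set in $Y$ of any $p$-toral subgroup is $\F_p$-acyclic. By induction over cells, $Y^Q$ is the homotopy coend of $Y^P\times(G/P)^Q$ over $\cR_p(G)$. As all $Y^P$ are acyclic, this coend has the mod $p$ homology of $\hocolim(G/P)^Q=E^Q$. Hence $E^Q$ is $\F_p$-acyclic, and it has finite type.
\end{proof}

The case $Q=1$ gives the mod $p$ equivalence $EG\times_GE\to BG$ of \cite[1.4]{JMO}.

\subsection*{Functors $\Lambda^*$}

A functor $M$ from $\cR_p(G)$ to $\Zp$-modules has a finite filtration with one quotient concentrated on each object $G/P$. The higher limits of that quotient are the groups $\Lambda^*(N_G(P)/P;M(G/P))$ of \cite{JMO}. We need the following facts \cite[\S\S5--6]{JMO}, \cite[1.1]{G}.

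\begin{prp}\label{p:Lambda}
Let $K$ be a finite group with a Sylow subgroup $K_p$ of order $p^e$, and let $M$ be a $\Zp[K]$-module. Then $\Lambda^i(K;M)=0$ for $i>e$. If $e=0$, then $\Lambda^0(K;M)=M^K$. If $e=1$, then $\Lambda^0(K;M)=0$ and $\Lambda^1(K;M)=M^{N_K(K_p)}/M^K$.
\end{prp}

Consequently there is an integer $h(G)$, independent of $p$ and $M$, such that $H^i(\cR_p(G);M)=0$ for $i>h(G)$.

\subsection*{Linear diagrams}

Let $\VS$ be the category of finite-dimensional complex vector spaces. A \emph{linear diagram} $\cA$ on $\cC$ is a pseudofunctor from $\cC$ to linear categories equivalent to finite powers of $\VS$, and linear functors. A \emph{rank function} $c$ on $\cA$ is a compatible family of isomorphism classes of objects of the categories $\cA(x)$. We write $c(s)$ for the multiplicity of a simple object $s$.

Take the component of $c$ in the classifying space of the topological groupoid of isomorphisms of $\cA(x)$, and complete it at $p$. This gives a diagram of simply connected spaces and its homotopy limit:
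\[
B(\cA,c)(x)\simeq\prod_{s\in\Irr\cA(x)}BU(c(s))_p^\wedge,\qquad \fM_p(\cA,c):=\holim_{\cC}B(\cA,c).
\]
On homotopy groups a structure map is given by a matrix. Its $(s,t)$-entry is the map induced by the standard inclusion of unitary groups, times the multiplicity of $t$ in the image of $s$. Pseudonatural linear transformations induce additive maps of the spaces $\fM_p$.

A sum diagram $(S,c)$ defines a linear diagram $\VS^S$, and $\fM_p(S,c)=\fM_p(\VS^S,c)$. The second example comes from $G$-vector bundles over $G/P$, which we identify with representations of $P$.

\begin{prp}\label{p:Model}
Let $\chi$ be a $p$-character of $G$. For every $p$-stubborn $P$ choose a finite set of irreducible representations containing the constituents of $\chi_P$, so that these sets are closed under conjugation and under taking constituents of restrictions. Let $\cA(G/P)$ be the category of their direct sums. Then $\fM_p(G,\chi)\simeq\fM_p(\cA,\chi)$, compatibly with direct sums.
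\end{prp}
\begin{proof}
By \ref{t:DZN}, the Borel construction identifies $B(\cA,\chi)(G/P)$ naturally with the component of $B\chi_P$ in $\map(EG\times_GG/P,BU(\chi(1))_p^\wedge)$. Pass to homotopy limits and use the mod $p$ equivalence $EG\times_GE\to BG$.
\end{proof}

\section{Guide to the argument}

In this Section we derive Theorem \ref{t:Main} from three reduction steps, and then deduce Theorems \ref{t:Complex}--\ref{t:Spheres}. The steps lead from a sum diagram to a diagram on a cube, then to a character of $U(p)^N$, and finally to a character of $U(n)$.

\subsection*{Reduction to a cube}

Let $\cJ$ be the poset with elements $0,1,*$ and relations $0<*>1$. Then $\cJ^N$ is the poset of faces of the $N$-cube.

\begin{df}
For $k=1,\dots,N$ let $A_k^0$ and $A_k^1$ be disjoint non-empty finite sets of \emph{letters}, and let $A_k^*=\{*\}$. For $F\in\cJ^N$ put $A(F)=\prod_kA_k^{F_k}$. The elements of these sets are called \emph{words}. The structure maps $A(F)\to A(F')$ replace letters by $*$. A sum diagram $(A,c)$ of this form is a \emph{cubical diagram of dimension $N$}.
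\end{df}

\begin{prp}\label{p:Cube}
For every sum diagram $(S,c)$ on $\cI$ there exist a cubical diagram $(A,c')$ of dimension $|\cI|$ and additive bijections $\pi_0\fM_p(A,rc')\cong\pi_0\fM_p(S,rc)$, $r\geq 1$.
\end{prp}

\subsection*{Realization of cubical diagrams}

\begin{prp}\label{p:Product}
Let $(A,c)$ be a cubical diagram of dimension $N$, and let $L=U(p)^N$, with center $Z$. There exist $\phi,\phi'\in R(L/Z)$, equal if $p=2$, such that for all $r\geq 1$:
\begin{enumerate}
\item $\phi$ is a $p$-character, and there are additive equivalences $\fM_p(L,r\phi)\simeq\fM_p(A,rc)$;
\item $\phi'$ is a $p$-character, and there are additive surjections $\pi_0\fM_p(L,r\phi')\to\pi_0\fM_p(A,rc)$;
\item $\fM_q(L,r\phi')$ is non-empty for every prime $q\neq p$, and is connected if $q>p$.
\end{enumerate}
\end{prp}

These propositions are proved in Sections \ref{s:Cube} and \ref{s:Product}. The third step is Theorem \ref{t:Levi}, whose proof occupies Sections \ref{s:Types}--\ref{s:Levi}.

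\begin{proof}[Proof of \ref{t:Main}]
Apply \ref{p:Cube} and then \ref{p:Product}, with $N=|\cI|$. Regard $\phi$ and $\phi'$ as characters of $U(p)^N\times U(1)^{n-pN}$. By \ref{p:Model}, the extra torus does not change the spaces $\fM_q$. Theorem \ref{t:Levi} applied to $\phi$ gives (1). The character $\phi'$ is a $\cP$-character by \ref{p:Product}.(2) and (3). So \ref{t:Levi} and \ref{p:Arith} give a $\cP$-character $\chi'$ with
\[
\Vect(BU(n),r\chi')\cong\prod_q\pi_0\fM_q(U(p)^N,r\phi').
\]
The factors with $q\neq p$ are non-empty. If $p=2$, they are single points and $\phi'=\phi$. This gives (2).
\end{proof}

\subsection*{Applications}

\begin{proof}[Proof of \ref{t:Complex}]
Replace $X$ by a finite simplicial complex and let $\cI$ be its poset of simplices. Let every $S_i$ be a single element of rank $1$. Then $\fM_2(S,rc)=\map(X,BU(r)_2^\wedge)$, and \ref{t:Main}.(2) applies.
\end{proof}

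\begin{proof}[Proof of \ref{t:Continuum}]
Let $N=3$ and let every $A_k^\epsilon$ be a copy of $\{1,2\}$. Give rank $2$ to the word $(*,*,*)$. Over each proper face, give rank $1$ to the word whose letters are all $1$ and to the word whose letters are all $2$, and rank $0$ to all other words. The resulting diagram of spaces maps to the constant diagram $BU(2)_2^\wedge$. The fiber is a point over $(*,*,*)$. On the proper faces it is constant, with value $(U(2)/U(1)^2)_2^\wedge=(S^2)_2^\wedge$. Hence
\[
\pi_0\fM_2(A,c)\cong[S^2,(S^2)_2^\wedge]\cong\Z_2^\wedge.
\]
Now argue as in the proof of \ref{t:Main}, omitting \ref{p:Cube}, and use the last sentence of \ref{t:Levi}.
\end{proof}

\begin{proof}[Proof of \ref{t:Spheres}]
Let $Y\to X$ be a $k$-sheeted covering of finite simplicial complexes, let $\xi$ be the associated permutation bundle, and let $s\leq k$. Write $B_i=BU(i)_2^\wedge$ and consider the zigzag
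\[
B_1\to B_1^Y\xleftarrow{\ \simeq\ }B_1^Y\to B_k^X\xleftarrow{\ \oplus\ }(B_s\times B_{k-s})^X\to B_{k-s}^X\leftarrow B_{k-s}.
\]
The outer arrows are inclusions of constant maps, the third arrow is the sum over the sheets, and the fifth is the projection.

Each of the seven terms is the solution space of a sum diagram. We take the posets of simplices of a point, $Y$, $X$, $X$, $X$, $X$ and a point, respectively. In the third diagram $S_\sigma$ is the set of simplices above $\sigma$, in the fifth it has two elements, and in the others it has one. Glue the seven posets by placing every element of an even-numbered one above its images in the two neighbors. The evident partial maps define a sum diagram $(S,c)$ on the union. Each odd-numbered poset is homotopy initial in its union with its neighbors. These unions contain all chains and intersect in the even-numbered posets. Hence $\fM_2(S,c)$ is the homotopy limit of the zigzag.

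This limit fibers over the simply connected space $B_1\times B_{k-s}$. The fiber is the space of lifts of $\xi:X\to B_k$ to $B_s$. By \ref{t:Main}, the set of components of this space of lifts has the form $\Vect(BU(n),\chi)$.

For (1), take a trivial covering of $X=S^m$ and $s=k-1$. For (2), take $X=\mathbb{RP}^{2m}$, and let $Y$ consist of $j$ copies of $S^{2m}$ and $m+s$ copies of $X$. Then $k$ is in the stable range, and $\xi$ is stably equivalent to the bundle in the statement. Completion at $2$ does not change the sets $[X,BU(i)]$, since the reduced homology groups of $X$ are finite $2$-groups.
\end{proof}

\section{Obstruction theory}

We record the obstruction theory of \cite{W} and \cite[\S4]{LZ} in the form in which we use it.

\begin{lem}\label{l:Postnikov}
Let $Y$ be a diagram of simply connected spaces on $\cC$.
\begin{enumerate}
\item If $H^j(\cC;\pi_jY)=H^{j+1}(\cC;\pi_jY)=0$ for all $j\geq 2$, then $\holim Y$ is non-empty and connected.
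\item Let $u:\cC'\to\cC$ be a functor, and let $u^*Y\to Y'$ be a map to a diagram of simply connected spaces on $\cC'$. If all induced maps $H^i(\cC;\pi_jY)\to H^i(\cC';\pi_jY')$ are isomorphisms, then $\holim Y\to\holim Y'$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The Postnikov section $P_jY$ is naturally the homotopy fiber of a map $P_{j-1}Y\to K(\pi_jY,j+1)$ to a diagram of pointed Eilenberg-MacLane spaces. Indeed, one can take the $(j+1)$-st Postnikov section of the mapping cone of $P_jY\to P_{j-1}Y$. The space $\holim K(\pi_jY,j+1)$ is a loop space whose $i$-th homotopy group is $H^{j+1-i}(\cC;\pi_jY)$. In case (1), every map in the tower $\{\holim P_jY\}$ therefore has non-empty connected fibers. In case (2), the two towers are equivalent by induction. It remains to pass to the limit.
\end{proof}

An \emph{ideal} $I$ of a linear diagram $\cA$ is a family of sets $I(x)\subseteq\Irr\cA(x)$ which is closed under taking constituents of images. It defines a subfunctor $\Z[I]$ of the Grothendieck group of $\cA$. It also defines a quotient diagram $\cA/I$, whose simple objects are those not in $I$.

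\begin{prp}\label{p:Erase}
Assume that $H^i(\cC;M)=0$ for $i>h$ and all functors $M$ to $\Zp$-modules. Let $I$ be an ideal of $\cA$ such that $H^i(\cC;\Zp[I])=0$ for $i>0$. If $c(s)\geq h$ for all $s\in I$, then
\[
\pi_0\fM_p(\cA,c)\to\pi_0\fM_p(\cA/I,c)
\]
is a bijection.
\end{prp}
\begin{proof}
The homotopy fiber over any point of $\fM_p(\cA/I,c)$ is the homotopy limit of a diagram $Y$ of homotopy fibers, and $Y(x)\simeq\prod_{s\in I(x)}BU(c(s))_p^\wedge$. The functor $\pi_jY$ is the kernel of $\pi_jB(\cA,c)\to\pi_jB(\cA/I,c)$. For $j\leq h$ all factors of $Y$ are in the stable range, so $\pi_jY\cong\Zp[I]\otimes\pi_jBU$. This is either $\Zp[I]$ or $0$. For $j>h$ the groups $H^j$ and $H^{j+1}$ vanish for all coefficients. Thus \ref{l:Postnikov}.(1) applies.
\end{proof}

\section{Cubical diagrams}\label{s:Cube}

In this Section we prove Proposition \ref{p:Cube}. We embed the given diagram in a cubical one, and enlarge the unwanted part to an ideal to which \ref{p:Erase} applies. The embedding uses the standard cubical subdivision of a simplicial complex \cite{BP}. The enlargement is a variant of the whiskering of colored complexes \cite{BV}.

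\subsection*{Cubical subdivision}

Index the coordinates of the cube by the elements of $\cI$, so that $N=|\cI|$. A face $F$ is determined by the sets
\[
\sigma=\{k:F_k=0\}\subseteq\tau=\{k:F_k\neq 1\}.
\]
Passing to a larger face decreases $\sigma$ and increases $\tau$. Let $\cK\subseteq\cJ^N$ be the downward closed set of faces for which $\sigma\neq\emptyset$ and $\tau$ is a chain in $\cI$. The formula $\varphi(F)=\min\sigma$ defines a monotone map $\varphi:\cK\to\cI$.

\begin{lem}\label{l:Initial}
The map $\varphi$ is homotopy initial. Hence $\fM_p(S,rc)\simeq\fM_p(S\varphi,rc)$.
\end{lem}
\begin{proof}
Fix $i\in\cI$, and let $\sigma'$ and $\tau'$ be the intersections of $\sigma$ and $\tau$ with $\cI_{\leq i}$. The poset $\varphi\downarrow i$ consists of the faces with $\sigma'\neq\emptyset$. It is contracted by the zigzag of monotone maps
\[
(\sigma,\tau)\leq(\sigma',\tau)\geq(\sigma',\tau')\leq(\sigma',\tau'\cup i)\geq(\sigma'\cup i,\tau'\cup i)\leq(i,\tau'\cup i)\geq(i,i).\qedhere
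\]
\end{proof}

Put $S_k^+=S_k\sqcup\{\bot\}$, so that partial maps become maps preserving $\bot$. Define
\[
A_k^0=S_k^+\sqcup\{w^0\},\qquad A_k^1=\{o,w^1\}.
\]
For $F\in\cK$ and $s\in S_{\varphi(F)}^+$ define a word $e_F(s)\in A(F)$ as follows. Its $k$-th letter is the image of $s$ in $S_k^+$ if $F_k=0$, and is $o$ if $F_k=1$. The maps $e_F$ are injective and natural in $F\in\cK$.

Let $U$ be the set of words $e_F(s)$ with $s\neq\bot$. Let $U'$ consist of the words $e_F(\bot)$, together with the images of all words $e_F(s)$, $s\in S^+_{\varphi(F)}$, over faces outside $\cK$. Both $U'$ and $U\sqcup U'$ are closed under the structure maps.

\subsection*{An acyclic ideal}

The \emph{core} of a word is obtained by replacing all letters $w^0$ and $w^1$ by $*$. Let $I$ be the set of words whose core lies in $U'$. It contains $U'$, is disjoint from $U$, and is closed under the structure maps. Hence $J=U\sqcup I$ is a subfunctor of $A$, and $I$ is an ideal of $\VS^J$. The quotient $\VS^J/I$ is $\VS^{S\varphi}$ on $\cK$ and is zero elsewhere.

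\begin{lem}\label{l:Whisker}
For every ring $R$ we have $H^i(\cJ^N;R[I])=0$ for $i>0$. Moreover, $A$ has a rank function $\delta$ whose support is exactly $I$.
\end{lem}
\begin{proof}
Filter $R[I]$ by the number of letters of the core. A structure map either preserves the core or decreases this number. So the associated graded functor is a direct sum of functors indexed by the possible cores $b\in U'$. If $b$ lies over the face $F'$, there is exactly one word with core $b$ over each face $F\leq F'$, and none over the other faces. The summand indexed by $b$ is therefore constant on $\{F\leq F'\}$ and zero elsewhere. This poset has a greatest element, so the higher limits vanish.

For $b\in U'$ and $\epsilon\in\{0,1\}$ put $b_k^\epsilon=b_k$ if $b_k\in A_k^\epsilon$, and $b_k^\epsilon=w^\epsilon$ otherwise. Put $b_k^*=*$. The words $(b_k^{F_k})_k$, one over each face $F$, form a compatible family, so their indicator function $\delta_b$ is a rank function. Their cores are images of $b$, so they lie in $I$. They include every word with core $b$. Take $\delta=\sum_b\delta_b$.
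\end{proof}

\begin{proof}[Proof of \ref{p:Cube}]
The rank function $c$ defines an element of $H^0(\cJ^N;\Z[J]/\Z[I])$. By \ref{l:Whisker} it lifts to some $\tilde c\in H^0(\cJ^N;\Z[J])$. Choose $m$ so large that $c'=\tilde c+m\delta$ is at least $N$ on $I$, and extend $c'$ by zero to $A$. The nerve of $\cJ^N$ has dimension $N$. By \ref{p:Erase} and \ref{l:Initial},
\[
\pi_0\fM_p(A,rc')=\pi_0\fM_p(\VS^J,rc')\cong\pi_0\fM_p(S\varphi,rc)\cong\pi_0\fM_p(S,rc).\qedhere
\]
\end{proof}

\section{Homotopy representations of $U(p)^N$}\label{s:Product}

In this Section we prove Proposition \ref{p:Product}. We find a family of representations of the $p$-stubborn subgroups of $U(p)$ which behaves like an interval whose two ends can be labeled freely.

\subsection*{The group $U(p)$}

Let $T\subseteq U(p)$ be the diagonal torus and let $Q=T\rtimes C_p$ be the maximal $p$-toral subgroup. Let $\Gamma\subseteq Q$ be generated by the scalars $S^1$, by $C_p$ and by $\diag(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta=e^{2\pi i/p}$. By \cite[Th.\ 6 and 8]{O}, the $p$-stubborn subgroups of $U(p)$ are, up to conjugacy, $Q$, $\Gamma$ and, if $p\geq 5$, also $T$. The corresponding groups $N_{U(p)}(P)/P$ are $\F_p^\times$, $SL_2(\F_p)$ and $\Sigma_p$. The group $SL_2(\F_p)$ acts in the standard way on $\Gamma/S^1\cong\F_p^2$.

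Identify each $A_k^1$ with a set of positive integers congruent to $1$ modulo $p!$. Do the same for $A_k^0$ if $p$ is odd; if $p=2$, identify $A_k^0$ with a set of positive even integers. The two sets are still regarded as disjoint. Define sets of weights of $T$ and characters of $U(p)$ by
\[
\Omega^0=\{t_i^p/\det t\}_i,\qquad\Omega^1=\{t_i/t_j\}_{i\neq j},\qquad\gamma_a=\sum_{\nu\in\Omega^\epsilon}\nu^a\quad\text{for }a\in A_k^\epsilon.
\]
For fixed $k$ the weights $\nu^a$ are pairwise distinct. They are trivial on $S^1$, and $C_p$ permutes them freely.

Call an element of $U(p)$ \emph{special} if its characteristic polynomial has the form $z^p-\text{const}$. All elements of $Q\setminus T$ and of $\Gamma\setminus S^1$ are special. Let $t\in T$ be special. If $\epsilon=0$, then $\nu^a(t)=1$. If $\epsilon=1$, then $\nu^a(t)=\nu(t)$, and this value runs $p$ times through the non-trivial $p$-th roots of unity as $\nu$ runs through $\Omega^1$. Therefore
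\begin{equation}\label{e:Gamma}
\gamma_a|_Q=\sum_{[\nu]\in\Omega^\epsilon/C_p}\Ind_T^Q\nu^a+(-1)^\epsilon\eta,
\end{equation}
where $\eta$ is the function equal to $0$ on $T$ and to $p$ on $Q\setminus T$.

Define sets
\[
\Xi(T)=\Omega^0\sqcup\Omega^1,\qquad\Xi(Q)=\Xi(T)/C_p,\qquad\Xi(\Gamma)=\Hom(\Gamma/S^1,S^1).
\]
Put $\ell(x)=\epsilon$ if $x$ comes from $\Omega^\epsilon$, and $\ell(x)=*$ if $x\in\Xi(\Gamma)$. For $x\in\Xi(P)$ and $a\in A_k^{\ell(x)}$ let $\varrho_{x,a}$ be $\nu^a$, $\Ind_T^Q\nu^a$ or $x$, respectively. For fixed $k$ and $P$ these representations are irreducible and pairwise non-isomorphic.

\begin{lem}\label{l:Xi}
Every morphism $U(p)/P\to U(p)/P'$ of $\cR_p(U(p))$ induces, functorially, a map $\Xi(P)\to\Xi(P')$ such that $\varrho_{x',a}$ pulls back to $\bigoplus_{x\mapsto x'}\varrho_{x,\bar a}$. Here $\bar a$ is the image of $a$ in $A_k^{\ell(x)}$.
\end{lem}
\begin{proof}
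This is clear for the automorphisms of $U(p)/\Gamma$. It is also clear if $P\supseteq T$, since the morphism then comes from the normalizer of $T$. It remains to restrict from $Q$ to a conjugate $\Gamma'\subseteq Q$ of $\Gamma$. We have $\Gamma'T=Q$, and $(\Gamma'\cap T)/S^1$ has order $p$ and is generated by a special element $t$. So $\Ind_T^Q\nu^a$ restricts to the sum of the $p$ characters of $\Gamma'/S^1$ with value $\nu^a(t)$ at $t$. This value does not depend on $a$. It runs once through all $p$-th roots of unity as $[\nu]$ runs through $\Xi(Q)$. Functoriality holds because the formula in the statement determines the map.
\end{proof}

Let $\cE$ be the category of pairs $(P,x)$, where $P$ is one of the $p$-stubborn subgroups listed above and $x\in\Xi(P)$. A morphism $(P',x')\to(P,x)$ is a morphism $U(p)/P\to U(p)/P'$ which sends $x$ to $x'$. There are functors $\pi:\cE\to\cR_p(U(p))^{op}$ and $\ell:\cE\to\cJ$.

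Fix a non-trivial $\theta\in\Xi(\Gamma)$. Each fiber of $\Xi(\Gamma)\to\Xi(Q)$ contains a non-trivial character, and $SL_2(\F_p)$ is transitive on the non-trivial characters. Hence there are morphisms $(Q,y_0)\to(\Gamma,\theta)\leftarrow(Q,y_1)$ with $\ell(y_\epsilon)=\epsilon$. They define a section $\iota:\cJ\to\cE$ of $\ell$.

\begin{lem}\label{l:Interval}
The categories $\ell^{-1}(0)$, $\ell^{-1}(1)$ and $\cE$ are $\Z_{(p)}$-acyclic.
\end{lem}
\begin{proof}
The normalizer of $C_p$ in $\Sigma_p$ is doubly transitive, so it is transitive on each $\Omega^\epsilon$. Every object of $\cE$ receives a morphism from an object $(Q,y)$. Thus $\ell^{-1}(0)$ and $\ell^{-1}(1)$ are connected, and so is $\cE$, thanks to $\iota$.

The mod $p$ cohomology of $\cE$ consists of the higher limits of $P\mapsto\F_p^{\Xi(P)}$, since the standard cochain complexes coincide. For $\ell^{-1}(\epsilon)$ one keeps only the elements $x$ with $\ell(x)=\epsilon$. We apply \ref{p:Lambda}. The group $Q$ contributes one dimension in degree $0$ for each $\epsilon$. The group $T$ contributes nothing, by the transitivity just noted. The group $\Gamma$ contributes only to $\cE$. It gives one dimension in degree $1$, because a Borel subgroup has three orbits on $\F_p^2$ and $SL_2(\F_p)$ has two.

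So each of the three finite categories is connected, has no mod $p$ cohomology above degree $1$, and has Euler characteristic $1$.
\end{proof}

\subsection*{Products}

Let $L=U(p)^N$. We use the symbols $\Xi,\ell,\pi,\iota$ also for the $N$-fold products, and we write $\varrho_{x,a}=\bigotimes_k\varrho_{x_k,a_k}$. Define
\begin{equation}\label{e:Phi}
\phi=\sum_{F\in\{0,1\}^N}\ \sum_{a\in A(F)}c(a)\,\gamma_{a_1}\otimes\dots\otimes\gamma_{a_N}\in R(L/Z).
\end{equation}

\begin{proof}[Proof of \ref{p:Product}.(1)]
Since $\phi$ is linear in $c$, we may omit $r$. Substitute (\ref{e:Gamma}) into (\ref{e:Phi}). When all letters but $a_k$ are fixed, the sums of $c(a)$ over $a_k\in A_k^0$ and over $a_k\in A_k^1$ are equal. Hence all terms involving $\eta$ cancel, and
\begin{equation}\label{e:PhiP}
\phi|_P=\sum_{x\in\Xi(P)}\ \sum_{a\in A(\ell(x))}c(a)\,\varrho_{x,a}
\end{equation}
for $P=Q^N$. So $\phi$ is a $p$-character. By \ref{l:Xi}, the formula holds for every $p$-stubborn $P\subseteq L$.

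Let $\cA(L/P)$ be generated by the external tensor products in which each factor is either some $\varrho_{x_k,a_k}$ or the trivial representation. By \ref{p:Model}, $\fM_p(L,\phi)\simeq\fM_p(\cA,\phi)$. Put $u=\pi\iota$. For a face $F$ with $\iota(F)=(P,x)$ define a functor
\[
\Theta_F:\cA(u(F))\to\VS^{A(F)},\qquad V\mapsto\big(\Hom_P(\varrho_{x,a},V)\big)_{a\in A(F)}.
\]
For each letter $a\in A_k^\epsilon$ choose a non-zero $\Gamma$-map $\theta\to\varrho_{y_\epsilon,a}$, where $\Gamma$ acts through the morphism $\iota(\epsilon<*)$. Let $F\leq F'$, $\iota(F')=(P',x')$ and $a'\in A(F')$. Composition with tensor products of the chosen maps gives
\[
\bigoplus_{a\mapsto a'}\Hom_P(\varrho_{x,a},V)\to\Hom_{P'}(\varrho_{x',a'},V).
\]
These maps are compatible with composition in $\cJ^N$. They are isomorphisms, as one checks for simple $V$, one coordinate at a time. Indeed, $\theta$ occurs once in $\varrho_{y,a}$ if $y=y_\epsilon$, and it occurs neither in the other $\varrho_{y,a}$ nor in the trivial representation. We obtain a pseudonatural transformation $\Theta:u^*\cA\to\VS^A$, and hence a map
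\[
\Theta:\fM_p(L,\phi)\to\fM_p(A,c).
\]

Let $M=\pi_jB(\VS^A,c)$. By (\ref{e:PhiP}) and \ref{l:Xi}, the functor $\pi_jB(\cA,\phi)$ is $L/P\mapsto\prod_{x\in\Xi(P)}M(\ell(x))$. Its higher limits are therefore $H^*(\cE^N;\ell^*M)$. The map induced by $u$ and $\Theta$ is the restriction
\[
\iota^*:H^*(\cE^N;\ell^*M)\to H^*(\cJ^N;M).
\]
Each comma category $\ell\downarrow F$ is a product of categories from \ref{l:Interval}, so it is $\Z_{(p)}$-acyclic. Hence $\ell^*$ is an isomorphism on higher limits, and so is its left inverse $\iota^*$. By \ref{l:Postnikov}.(2), $\Theta$ is an equivalence.
\end{proof}

\begin{proof}[Proof of \ref{p:Product}.(2) and (3)]
For $p=2$ put $\phi'=\phi$. For odd $p$ define $\phi'$ by (\ref{e:Phi}), with $\gamma_a$ replaced by $\gamma_a'=\gamma_a+\epsilon p$ for $a\in A_k^\epsilon$.

If $q>p$, the order of the Weyl group of $L$ is prime to $q$. Since $\phi'$ has non-negative weight multiplicities, $\fM_q(L,r\phi')$ is non-empty and connected by \ref{p:Lambda}, \ref{p:Model} and \ref{l:Postnikov}.(1). This finishes the case $p=2$, so assume that $p$ is odd.

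Let $q<p$, and write $\psi^m=\sum_it_i^m$. Then $\gamma_a'$ is either $\psi^{pa}\det^{-a}$ or $\psi^a\psi^{-a}$, and $pa$ is prime to $q$. For $m$ prime to $q$, $\psi^m$ is the character of an unstable Adams operation on $BU(p)_q^\wedge$ \cite{Su}. Taking tensor products and sums proves (3).

To prove (2), expand
\[
\phi'=\sum_{K\subseteq\{1,\dots,N\}}p^{N-|K|}\phi_K.
\]
Here $\phi_K\in R(U(p)^K)$ is the character (\ref{e:Phi}) of the cubical diagram obtained by restricting $(A,c)$ to the faces with $F_k=*$ for all $k\notin K$. By (1), each $\phi_K$ is a $p$-character, and so is $\phi'$. The constituents of $\phi'$ lie in $\cA$, and $\Theta$ annihilates those of $\phi'-\phi$. So $\Theta$ defines additive maps $\fM_p(L,r\phi')\to\fM_p(A,rc)$.

Let $z$ be a component of the target. By (1), $z=\Theta(\xi)$ for some $\xi$ with character $r\phi$. The restricted diagrams have solutions, namely the restrictions of $z$. So, by (1) again, there is some $\xi'$ with character $r(\phi'-\phi)$. Then $\Theta(\xi\oplus\xi')=z$.
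\end{proof}

\section{Representations of $p$-stubborn subgroups of $U(n)$}\label{s:Types}

From now on $G=U(n)$. We write $H_0$ for the identity component of a group $H$, and $V_\kappa$ for the irreducible representation of $G$ with highest weight $\kappa=(\kappa_1\geq\dots\geq\kappa_n)$.

Let $H\subseteq G$ be a closed subgroup such that $H_0$ is a torus. A Hermitian matrix $a$ \emph{represents} a weight $\nu$ of $H_0$ if $\nu(\exp v)=e^{\tr(av)}$ for all $v$ in the Lie algebra of $H_0$. Let $C\subseteq\mathbb R^n$ be a bounded convex $\Sigma_n$-invariant set, not necessarily closed. Let $\tilde C$ be the set of Hermitian matrices whose list of eigenvalues lies in $C$. It is convex. Indeed, by Schur's theorem a matrix lies in $\tilde C$ if and only if its diagonal in every orthonormal basis lies in $C$.

\begin{df}
Let $\Irr_C(H)$ be the set of irreducible representations of $H$ whose weights are represented by elements of $\tilde C$. Let $R_C(H)\subseteq R(H)$ be the subgroup which they span.
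\end{df}

These sets are finite, and they are closed under conjugation and under taking constituents of restrictions. If $\kappa\in C$, then all weights of $V_\kappa$ lie in $C$, so $V_\kappa|_H\in R_C(H)$.

By \cite[Th.\ 8]{O}, a $p$-stubborn subgroup $P\subseteq G$ is a product of iterated wreath products of groups $\Gamma(k)\subseteq U(p^k)$ with finite $p$-groups, and $\Gamma(k)_0$ is the group of scalars. We need only the following consequence:
\begin{equation}\label{e:Algebra}
P_0\text{ is the unitary group of a commutative unital $*$-subalgebra }\cD_P\subseteq M_n(\mathbb C).
\end{equation}
Hence each weight $\nu$ of $P_0$ has a unique representative in $\cD_P$, which we also call $\nu$. It is the average of any other representative over the centralizer of $P_0$. The weights of an irreducible representation $\varrho$ of $P$ are conjugate, and we call their common decreasing list of eigenvalues the \emph{type} of $\varrho$. By convexity, $\varrho\in\Irr_C(P)$ if and only if its type lies in $C$.

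\begin{prp}\label{p:Approx}
There is a constant $D$, depending only on $n$, with the following property. Let $p$ be a prime, $P\subseteq G$ a $p$-stubborn subgroup and $\varrho$ an irreducible representation of $P$ of type $x$. Then $\varrho$ occurs in some $V_\kappa$ such that:
\begin{enumerate}
\item $|\kappa_i-x_i|\leq D$ for all $i$;
\item $\kappa_1+\dots+\kappa_i=x_1+\dots+x_i$ whenever $i=n$ or $x_i-x_{i+1}>2D$.
\end{enumerate}
\end{prp}
\begin{proof}
After conjugation, $\nu=\diag(x)$ is a weight of $\varrho$. Its centralizer $K$ is a block product of unitary groups, and $Z(K)\subseteq P_0\subseteq K$ by (\ref{e:Algebra}). By Clifford theory $\varrho=\Ind_{P\cap K}^P\sigma$, where $\sigma$ is the $\nu$-weight space. The representation $\sigma$ occurs in an irreducible representation of $K$, say with highest weight $\mu$. Comparing the actions of $Z(K)$ shows that $\mu$ and $x$ have equal sums over each block.

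Tensoring $\sigma$ with a one-dimensional character of $K$ translates $\mu$ and $x$ by the same vector. Up to conjugation and such twists, only finitely many triples $(P,K,\sigma)$ occur. Indeed, there are finitely many conjugacy classes of $P$ for all primes together, since $P$ is a maximal torus if $p>n$. The group $K$ is the centralizer of one of the finitely many subalgebras of $\cD_P$. After twisting, the eigenvalues of the weight of $\sigma$ lie in $[0,1)$. This leaves finitely many weights, and finitely many $\sigma$ for each. So there is a constant $D$ such that $\mu$ can always be chosen with $|\mu_i-x_i|\leq D$.

Let $\kappa$ be the decreasing rearrangement of $\mu$. Then (1) holds, as $x$ is decreasing. If $x_i-x_{i+1}>2D$, then $i$ ends a block and the first $i$ entries of $\mu$ exceed all others. This gives (2). The vector of extremal weight $\mu$ in $V_\kappa$ is a highest weight vector for $K$. So $V_\kappa$ contains $\sigma$, and by Frobenius reciprocity it contains $\varrho$.
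\end{proof}

\section{Calculation of higher limits}

Fix a prime $p$ and a set $C$ as in Section \ref{s:Types}. In this Section we prove the following vanishing theorem.

\begin{thm}\label{t:Vanishing}
We have $H^i(\cR_p(G);R_C\otimes\Zp)=0$ for $i>0$.
\end{thm}

Vanishing of this kind for the full representation ring underlies \cite{JO}. We use a transfer argument, cf.\ \cite{JO}, \cite{ADL}. The additional point is that transfers preserve convex conditions on weights.

\subsection*{Smooth induction}

Let $H\subseteq K$ be compact Lie groups and let $\mathfrak m=\mathfrak k/\mathfrak h$. By \cite{Ni}, the transfer $\Tr_H^K:R(H)\to R(K)$ of equivariant $K$-theory is Segal's smooth induction \cite[\S2]{Se}, the index of the twisted de Rham operator on $K/H$. By Frobenius reciprocity it satisfies
\begin{equation}\label{e:Segal}
\langle\Tr_H^K\varrho,\sigma\rangle_K=\langle\varrho\otimes\lambda_{-1}\mathfrak m,\sigma\rangle_H,\qquad\lambda_{-1}\mathfrak m=\sum_i(-1)^i\textstyle\bigwedge^i(\mathfrak m\otimes\mathbb C).
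\end{equation}

\begin{lem}\label{l:Transfer}
If $H\subseteq K\subseteq G$ and $K_0$ is a torus, then $\Tr_H^K R_C(H)\subseteq R_C(K)$.
\end{lem}
\begin{proof}
Let $\varrho\in\Irr_C(H)$, and let $\sigma$ be an irreducible representation of $K$ for which (\ref{e:Segal}) is non-zero. The restriction $\sigma|_H$ is a sum of representations $\Ind_{H_\nu}^H\sigma_\nu$. Here $\sigma_\nu$ is the weight space of a weight $\nu$ of $K_0$, and $H_\nu\supseteq H_0$ is its stabilizer. So $\langle\varrho\otimes\lambda_{-1}\mathfrak m,\sigma_\nu\rangle_{H_\nu}\neq 0$ for some $\nu$.

This has two consequences. First, $\mathfrak m^{H_\nu}=0$, since otherwise $\lambda_{-1}\mathfrak m=0$ in $R(H_\nu)$. Second, $\nu|_{H_0}$ is a weight of $\varrho$, since $H_0$ acts trivially on $\mathfrak m$. Choose $a\in\tilde C$ representing $\nu|_{H_0}$. As $\tilde C$ is convex, we may average $a$ over $H_\nu$ and assume that it is invariant. Then $d\nu-\tr(a\,\cdot)$ is an $H_\nu$-invariant functional on $\mathfrak m$, so it is zero. Thus $a$ represents $\nu$. All weights of $\sigma$ are conjugate to $\nu$, so $\sigma\in\Irr_C(K)$.
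\end{proof}

\subsection*{The transfer argument}

\begin{lem}\label{l:SubToral}
If $H$ is a closed subgroup of a $p$-toral subgroup of $G$, then $E^H$ is $\Z_{(p)}$-acyclic.
\end{lem}
\begin{proof}
The elements of $H$ of finite order prime to $p$ lie in the identity component of every $p$-toral group containing $H$. They generate a commutative $*$-algebra, whose unitary group $T'$ is a torus normalized by $H$. The group $HT'$ is $p$-toral. By (\ref{e:Algebra}), every $p$-stubborn subgroup containing $H$ contains $T'$. So $E^H=E^{HT'}$, and \ref{p:Acyclic} applies.
\end{proof}

\begin{proof}[Proof of \ref{t:Vanishing}]
Equivariant $K$-theory makes $G/H\mapsto R(H)$ a Mackey functor, that is, an additive functor on the stable orbit category. Let $M(G/H)\subseteq R(H)$ consist of the elements which every stable map $G/K\to G/H$, with $K_0$ a torus, pulls back into $R_C(K)$. This is a sub-Mackey functor. Every such stable map is an integral combination of composites of a transfer $G/K\to G/K'$, $K'\subseteq K$, with a $G$-map $G/K'\to G/H$ \cite[V.9]{LMS}. So \ref{l:Transfer} shows that $M(G/H)=R_C(H)$ whenever $H_0$ is a torus.

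Let $H_G^*$ denote Bredon cohomology with coefficients in $M\otimes\Zp$. The cellular cochain complex of $E$ is the standard complex computing the higher limits of $R_C\otimes\Zp$. So we must show that $H_G^i(E)=0$ for $i>0$.

The theory $H_G^*$ is represented by a genuine $G$-spectrum \cite{LMM}. Let $Q$ be a maximal $p$-toral subgroup of $G$. Restriction and transfer give a composite
\[
H_G^*(E)\to H_G^*(G/Q\times E)=H_Q^*(E)\to H_G^*(E).
\]
It is induced by a self-map of the representing spectrum which acts on coefficients as multiplication by $\Tr_Q^G(1)=\sum(-1)^iH^i(G/Q;\mathbb C)$. Since $G$ is connected, this element is the integer $|W|/|Q/T|$, which is prime to $p$. Hence $H_G^*(E)$ embeds in $H_Q^*(E)$.

By \ref{l:SubToral}, the map $E\to *$ induces a $p$-local equivalence on all geometric fixed points of the suspension $Q$-spectra. It is thus a $p$-local stable $Q$-equivalence, and $H_Q^i(E)=H_Q^i(*)=0$ for $i>0$.
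\end{proof}

\section{Highest weight spaces}\label{s:Levi}

In this Section we prove Theorem \ref{t:Levi}. We place $\phi$ at the center of a face of a large weight polytope, and fill the complement of the orbit of that face with representations of high multiplicity.

Put $m_j=n_1+\dots+n_j$ and $m_0=0$. Write $\phi=\sum_\mu c_\mu V_\mu^L$ as an integral combination of irreducible representations of $L$. Each highest weight $\mu$ which occurs has sum zero over every block of $L$.

\subsection*{The polytope}

Let $b>(n+1)D$ be an integer, with $D$ as in \ref{p:Approx}. Put $\lambda_i=b(n+1-2i)$, and let $\Pi$ be the convex hull of $\Sigma_n\lambda$. For $x\in\mathbb R^n$ let
\[
g_x(i)=\sum_{l\leq i}(\lambda_l-x_l).
\]
A decreasing vector $x$ lies in $\Pi$ if and only if $g_x\geq 0$ and $g_x(n)=0$. From the identity $2g_x(i)-g_x(i-1)-g_x(i+1)=2b-(x_i-x_{i+1})$ we get
\begin{equation}\label{e:Gap}
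g_x(i)\geq b-\tfrac12(x_i-x_{i+1})\qquad\text{for }x\in\Pi,\ 0<i<n.
\end{equation}
Define a face of $\Pi$ and the complement of its orbit:
\[
\Pi_L=\{x\in\Pi:\ g_x(m_j)=0\text{ for all }j\},\qquad C=\Pi\setminus\Sigma_n\Pi_L.
\]
The set $C$ is convex, being the complement of a union of faces. Decreasing rearrangement does not increase $g_x$. So a decreasing vector of $\Pi$ lies either in $C$ or in $\Pi_L$.

\begin{lem}\label{l:Fill}
For every prime $p$ and every $p$-stubborn $P\subseteq G$, each $\varrho\in\Irr_C(P)$ occurs in some $V_\kappa$ with $\kappa\in C$.
\end{lem}
\begin{proof}
Let $x$ be the type of $\varrho$, and take $\kappa$ from \ref{p:Approx}. If $i=n$ or $x_i-x_{i+1}>2D$, then $g_\kappa(i)=g_x(i)$. Otherwise (\ref{e:Gap}) gives $g_\kappa(i)\geq b-D-nD>0$. Hence $\kappa\in\Pi$, and $g_\kappa(i)>0$ whenever $g_x(i)>0$. So $\kappa\in C$.
\end{proof}

\subsection*{The character}

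Let $\omega$ be obtained by averaging $\lambda$ over the blocks of $L$. For $m_{j-1}<i\leq m_j$ we have
\[
\omega_i=b(n-m_{j-1}-m_j),\qquad g_\omega(i)=b(i-m_{j-1})(m_j-i).
\]
Thus $\omega$ is a one-dimensional character of $L$. Take $b$ so large that $\omega+\mu$ is decreasing and lies in $\Pi_L$ for every $\mu$ occurring in $\phi$. Define
\begin{equation}\label{e:Chi}
\chi=\sum_\mu c_\mu V_{\omega+\mu}+\sum_{\kappa\in C}e_\kappa V_\kappa,
\end{equation}
where the second sum runs over the dominant weights in $C$. By \ref{l:Fill}, for all sufficiently large integers $e_\kappa$ the following holds:
\begin{equation}\label{e:Large}
\text{every }\varrho\in\Irr_C(P)\text{ has multiplicity at least }h(G)\text{ in }\chi|_P.
\end{equation}
Here $P$ runs through the $p$-stubborn subgroups for all primes $p$, which form finitely many conjugacy classes. If $N\geq 2$, then $0\in C$. Increasing $e_0$ then gives all sufficiently large dimensions.

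For a representation $V$ of $G$ let $V^\omega$ be the subspace on which $Z$ acts by $\omega|_Z$. Let $\kappa\in\Pi$ be dominant. A weight $y$ of $V_\kappa$ satisfies $g_y\geq g_\kappa\geq 0$, and it contributes to $V_\kappa^\omega$ if and only if all $g_y(m_j)$ vanish. This happens exactly when $\kappa\in\Pi_L$ and $\kappa-y$ is a sum of roots of $L$. So $V_\kappa^\omega=V_\kappa^L$ if $\kappa\in\Pi_L$, and $V_\kappa^\omega=0$ if $\kappa\in C$. Therefore
\begin{equation}\label{e:Top}
\chi^\omega=\omega\phi\in R(L).
\end{equation}

\subsection*{The quotient diagram}

Fix a prime $p$. Let $\cA(G/P)$ be the category of $G$-vector bundles over $G/P$ generated by $\Irr_\Pi(P)$, and let $I$ be the ideal $\Irr_C$. Restrict a bundle $\xi\in\cA(G/P)$ to the $L$-space $(G/P)^Z$, and take the subbundle $\xi^\omega$ on which $Z$ acts by $\omega|_Z$. This construction is natural in $G/P$.

\begin{lem}\label{l:Top}
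The space $(G/P)^Z$ is a finite union of $L$-orbits with $p$-toral isotropy groups. The functor $\xi\mapsto\xi^\omega$ annihilates $I$. It induces a fully faithful functor from $(\cA/I)(G/P)$ to the category of $L$-vector bundles over $(G/P)^Z$.
\end{lem}
\begin{proof}
Identify $G/L$ with the set of tuples $y=(f_1,\dots,f_N)$ of mutually orthogonal projections of ranks $n_1,\dots,n_N$. Let $Y$ be the finite $P$-set of tuples with all $f_j\in\cD_P$. By (\ref{e:Algebra}), $gP$ is fixed by $Z$ if and only if $g^{-1}L\in Y$. So the $L$-orbits of $(G/P)^Z$ correspond to the $P$-orbits of $Y$. Their isotropy groups are conjugate to the stabilizers $P_y$, which are open in $P$ and hence $p$-toral.

If $\xi$ is given by a representation $V$ of $P$, then $\xi^\omega$ is given by representations $V_y$ of the groups $P_y$. Here $V_y$ is the sum of the weight spaces of $V$ whose weights $\nu$ satisfy
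\[
\tr\big(\nu(f_1+\dots+f_j)\big)=\lambda_1+\dots+\lambda_{m_j}\qquad\text{for all }j.
\]
Let $x\in\Pi$ be the decreasing list of eigenvalues of $\nu$. The left-hand side is at most $x_1+\dots+x_{m_j}$. So the equations have no solution $y$ if $x\in C$. If $x\in\Pi_L$, then $x_{m_j}>x_{m_j+1}$ for $j<N$ by (\ref{e:Gap}). The equations then say that $f_1+\dots+f_j$ is the spectral projection of $\nu$ for its $m_j$ largest eigenvalues. These projections lie in $\cD_P$, so there is exactly one solution $y\in Y$.

Thus the functor annihilates $I$. If $V$ and $V'$ have no constituents in $I$, then $V=\bigoplus_{y\in Y}V_y$, and likewise for $V'$. Every $P$-map preserves these decompositions. Hence
\[
\Hom_P(V,V')=\prod_{[y]\in Y/P}\Hom_{P_y}(V_y,V_y').\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{t:Levi}]
Assume that $\phi$ is a $p$-character, and let $P$ be $p$-stubborn. By (\ref{e:Chi}), $\chi|_P\in R_\Pi(P)$. By (\ref{e:Top}), the functor of \ref{l:Top} sends $\chi|_P$ to the virtual bundle $(G/P)^Z\times\omega\phi$. This is the class of an actual bundle, since the isotropy groups are $p$-toral. The functor sends distinct simple objects outside $I$ to distinct simple objects, so their multiplicities in $\chi|_P$ are non-negative. Together with (\ref{e:Large}), this shows that $\chi$ is a $p$-character.

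By \ref{t:Vanishing} and (\ref{e:Large}), Proposition \ref{p:Erase} applies to $I$ and $r\chi$. With \ref{p:Model} it gives
\[
\pi_0\fM_p(G,r\chi)\cong\pi_0\fM_p(\cA/I,r\chi).
\]
Put $d=r\phi(1)$. By \ref{l:Top} and \ref{t:DZN}, there is a natural equivalence
\[
B(\cA/I,r\chi)(G/P)\simeq\map\big(EL\times_L(G/P)^Z,BU(d)_p^\wedge\big)_{r\omega\phi}.
\]
Passing to homotopy limits identifies $\fM_p(\cA/I,r\chi)$ with a union of components of
\[
\map\big(EL\times_LE^Z,BU(d)_p^\wedge\big)\simeq\map\big(BL,BU(d)_p^\wedge\big),
\]
where the last equivalence follows from \ref{p:Acyclic}. These components consist of the maps which restrict to $r\omega\phi$ on all groups $L\cap P$, for $P\supseteq Z$ a $p$-stubborn subgroup of $G$. These groups are $p$-toral, and some of them contain $T$. So the union of components is $\fM_p(L,r\omega\phi)$. Tensoring with $\omega^{-1}$ identifies it with $\fM_p(L,r\phi)$. All the maps used commute with direct sums.
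\end{proof}

\end{document}
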